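\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[Operator-valued potentials and damped pencils]
{Schr\"odinger operators with operator-valued potentials and damped
pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Denisov's theorem on the operator
$-d^2/dr^2+tV(r)$ with operator-valued potential: if $\|V(r)\|$ is
square integrable, then the absolutely continuous spectrum covers the
positive half-line for almost every $t$. We add a small damping to
the associated hyperbolic pencil. The spectral density can then be
read off from the $L^2$ norm of a solution, and one energy identity
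controls this norm from both sides. The potential is never
approximated. The same argument shows that the multiplicity is
infinite.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the half-line Schr\"odinger operators
\begin{equation}
L(t)=-\frac{d^2}{dr^2}+tV(r),\quad r>0,\quad t\in\mathbb{R},
\label{operator}
\end{equation}
acting in $L^2=L^2(\mathbb{R}^+,\ell^2)$ with the Dirichlet condition
at zero. The potential is a weakly measurable function whose values
are bounded self-adjoint operators in $\ell^2$, and
\begin{equation}
\|V\|_2^2=\int_0^\infty\|V(r)\|^2dr<\infty. \label{l2}
\end{equation}
The inequality $\sup_r|u(r)|^2\leq 2\|u\|\,\|u'\|$ gives
\begin{equation}
\|Vu\|^2\leq 2\|V\|_2^2\,\|u\|\,\|u'\|,\quad u\in H^1. \label{bounded}
\end{equation}
Hence $L(t)$ is self-adjoint on $H^2\cap H^1_0$ by the Kato--Rellich
theorem.

For scalar potentials, Deift and Killip \cite{dk} showed that
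(\ref{l2}) preserves the a.c. spectrum. The operator (\ref{operator})
serves as a model for the multidimensional version of this question,
which was posed by Simon \cite{simon} and recently answered in the
negative by Becker and Yang \cite{by}. Denisov
\cite[Theorem 2.1]{den} proved that
$\mathbb{R}^+\subseteq\sigma_{ac}(L(t))$ for a.e. $t$ if
$\|V(r)\|\in L^2(\mathbb{R}^+)\cap L^\infty(\mathbb{R}^+)$. Laptev and
Safronov \cite{ls} later gave a proof under (\ref{l2}) alone. We also
assume only (\ref{l2}). The three-dimensional results of \cite{den}
are not discussed here.

Several ideas below are borrowed. From \cite{den} we take the pencil
obtained by setting $t=k\xi$ at the energy $k^2$, the substitution
$\mu=e^{-ikr}\psi$ with its energy identity, and the first-order
evolution generated by $V$. Bounding a logarithmic integral through
the value of a subharmonic function at one point is also done there,
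following Killip \cite{killip}. Safronov \cite{s1,s2} observed that
the pencil becomes linear in $1/k$ after this substitution. In
\cite{s2}, he estimated the resulting Herglotz function by the
Dirichlet integral of a solution to the first-order equation. Lemma
\ref{energy} is a version of that estimate.

The proofs in \cite{den,s1,s2} start with compactly supported
potentials, express the spectral density through a scattering
amplitude, and return to the original potential by the semicontinuity
of the entropy \cite{ks}.\footnote{Of \cite{ls} we have consulted only
the opening section, so this comparison of methods refers to the other
three papers.} We avoid this scheme by replacing $\xi V$ in the pencil
with $\xi V-i\varepsilon$. For $k>0$, the damped equation is the
Schr\"odinger equation with the full potential at the energy
$k^2+ik\varepsilon$. The squared norm of its solution is therefore
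already a Poisson integral of a spectral measure, up to a factor, and
Fatou's lemma removes the damping. We need no Jost solutions, limiting
absorption, weak limits of measures, or trace-class arguments.

The second section contains the complete proof of the theorem. In the
third, which is not needed for that proof, we find the multiplicity of
the a.c. spectrum.

Our notation is as follows. We write $|\cdot|$ for the norm in
$\ell^2$. The norm and inner product of functions in $L^2$ are
$\|\cdot\|$ and $(\cdot,\cdot)$, the latter being linear in the first
argument. The Sobolev spaces $H^1$, $H^2$ consist of $\ell^2$-valued
functions on $\mathbb{R}^+=(0,\infty)$, and
$H^1_0=\{u\in H^1:u(0)=0\}$. Also, $\ln^-x=\min(\ln x,0)$ for
$x\in[0,\infty]$, and
\[
\Omega=\{k\in\mathbb{C}:\Im k\geq 0,\ k\neq 0\}.
\]
For a measure $\rho$ on $\mathbb{R}$, $\rho'$ is the density of its
a.c. part.

\section{Half-line operators and the damped pencil}

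We keep the terminology of \cite{den}.

\begin{definition}
A property of $L(t)$ holds {\it generically} if the set of
$t\in\mathbb{R}$ for which it fails has Lebesgue measure zero.
\end{definition}

\begin{theorem}\label{main}
Let $V$ satisfy {\rm(\ref{l2})}. Then, generically, $L(t)$ has a
spectral measure $d\sigma(\lambda,t)$ such that
\begin{equation}
\int_c^d\ln^-\sigma'(\lambda,t)\,d\lambda>-\infty
\quad\text{for all }0<c<d<\infty. \label{entropy}
\end{equation}
In particular, $\mathbb{R}^+\subseteq\sigma_{ac}(L(t))$ generically.
\end{theorem}

We first choose the measure. Fix a unit vector $a\in\ell^2$. For
$\Im z>0$, the problem
\begin{equation}
-\psi''+tV\psi=z\psi,\quad \psi(0)=a,\quad \psi\in H^2 \label{weyl}
\end{equation}
has exactly one solution, since $L(t)-z$ is invertible. It is
\[
\psi_{z,t}=g-(L(t)-z)^{-1}(-g''+tVg-zg),\quad g(r)=e^{-r}a,
\]
and this formula shows that $\psi_{z,t}\in L^2$ depends continuously
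on $(z,t)$. Let $d\sigma(\lambda,t)$ be the spectral measure of
$F=\psi_{i,t}$ with respect to $L(t)$, and put
\[
w(\lambda,t)=\limsup_{\eta\downarrow 0}\,
\eta\|\psi_{\lambda+i\eta,t}\|^2.
\]
By the continuity just mentioned, $w$ is a Borel function of
$(\lambda,t)$.

\begin{lemma}\label{density}
For every $t$, we have
$w(\lambda,t)=\pi(\lambda^2+1)\sigma'(\lambda,t)$ for a.e. $\lambda$.
\end{lemma}
\begin{proof}
The difference $\psi_{z,t}-F$ lies in the domain of $L(t)$, and
$L(t)-z$ sends it to $(z-i)F$. Thus
$\psi_{z,t}=(L(t)-i)(L(t)-z)^{-1}F$ and
\begin{equation}
\eta\|\psi_{\lambda+i\eta,t}\|^2=
\int\frac{\eta}{(x-\lambda)^2+\eta^2}\,(x^2+1)\,d\sigma(x,t).
\label{poisson}
\end{equation}
Now apply Fatou's theorem \cite[Chapter I]{garnett}: if
$\int(x^2+1)^{-1}d\rho<\infty$, then the Poisson integral of the
measure $\rho$ has the vertical limit $\rho'(\lambda)$ at a.e.
$\lambda$.
\end{proof}

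Next, fix $\xi\in\mathbb{R}$ and $0<\varepsilon\leq 1$, and set
\[
T=-2i\frac{d}{dr}+\xi V-i\varepsilon,\qquad y=1+\xi^2\|V\|_2^2.
\]
By (\ref{bounded}), $T$ is bounded from $H^1$ to $L^2$. Since $V$ is
self-adjoint,
\begin{equation}
\Im(Tu,u)=-\varepsilon\|u\|^2,\quad u\in H^1_0. \label{damping}
\end{equation}
The damped pencil is the equation
\begin{equation}
-k^{-1}\mu''+T\mu=0,\quad \mu(0)=a,\quad \mu\in H^2. \label{pencil}
\end{equation}
We compare its solution with that of the equation corresponding to
$k=\infty$, namely $T\phi=0$:
\[
\phi'=-\tfrac12(i\xi V+\varepsilon)\phi,\quad \phi(0)=a.
\]
This Cauchy problem is solved by iteration, because $\|V(r)\|$ is
locally integrable. Self-adjointness of $V$ gives
$(|\phi|^2)'=-\varepsilon|\phi|^2$ and
$4|\phi'|^2=\xi^2|V\phi|^2+\varepsilon^2|\phi|^2$. Therefore
$|\phi(r)|^2=e^{-\varepsilon r}$ and
\begin{equation}
\varepsilon\|\phi\|^2=1,\qquad
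\|\phi'\|^2\leq\tfrac14\left(\xi^2\|V\|_2^2+\varepsilon\right)
\leq y/4. \label{phi}
\end{equation}
This is the only estimate in which the decay of $V$ matters.

\begin{lemma}\label{exist}
For $k\in\Omega$, problem {\rm(\ref{pencil})} has a unique solution
$\mu_k$. The map $k\mapsto\mu_k\in H^1$ is analytic in a neighborhood
of $\Omega$, and
\begin{equation}
e^{ikr}\mu_k=\psi_{k^2+ik\varepsilon,\,k\xi}\quad\text{for }k>0.
\label{link}
\end{equation}
\end{lemma}
\begin{proof}
Consider the bounded form $b_k(u,f)=k^{-1}(u',f')+(Tu,f)$ on $H^1$.
A function $\mu=\phi+v$ with $v\in H^1_0$ solves (\ref{pencil}) if and
only if $b_k(\mu,f)=0$ for all $f\in H^1_0$; the inclusion
$\mu\in H^2$ follows from $\mu''=kT\mu$. Since $T\phi=0$, this
condition reads
\begin{equation}
b_k(v,f)=-k^{-1}(\phi',f'),\quad f\in H^1_0. \label{weak}
\end{equation}
Take $u\in H^1_0$ and let $\beta=|b_k(u,u)|$. As $\Im k^{-1}\leq 0$,
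(\ref{damping}) gives $\varepsilon\|u\|^2\leq\beta$. Then
\[
\|u'\|^2\leq |k|\left(\beta+\|Tu\|\,\|u\|\right)
\leq C\left(\beta+\|u\|_{H^1}\sqrt\beta\right),
\]
and so $\|u\|_{H^1}^2\leq C\beta$, with constants that may depend on
$k,\xi,\varepsilon,V$. By the Lax--Milgram lemma, the operator that
represents $b_k$ on $H^1_0$ is invertible, so (\ref{weak}) has a
unique solution. This operator is affine in $1/k$. Its inverse
therefore exists and is analytic in a neighborhood of $\Omega$.

For $k>0$, the function $\psi=e^{ikr}\mu_k$ belongs to $H^2$, equals
$a$ at zero, and satisfies
\[
-\psi''+k\xi V\psi-(k^2+ik\varepsilon)\psi
=e^{ikr}(-\mu_k''+kT\mu_k)=0.
\]
Uniqueness in (\ref{weyl}) gives (\ref{link}).
\end{proof}

The next Lemma is the main estimate.

\begin{lemma}\label{energy}
The analytic function $h(k)=-k^{-1}(\mu_k',\phi')$ satisfies
\[
\varepsilon\|\mu_k-\phi\|^2\leq\Im h(k)\quad\text{for }k\in\Omega,
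\qquad \Im h(iy)\leq 1/4.
\]
\end{lemma}
\begin{proof}
Put $v=\mu_k-\phi$. We have $T\mu_k=Tv$, so the equality
$b_k(\mu_k,v)=0$ means that $h(k)=-k^{-1}\|\mu_k'\|^2-(Tv,v)$. By
(\ref{damping}),
\begin{equation}
\Im h(k)=\frac{\Im k}{|k|^2}\|\mu_k'\|^2+\varepsilon\|v\|^2,
\label{identity}
\end{equation}
which proves the first inequality. At $k=iy$, (\ref{identity}) and the
definition of $h$ give
\[
y^{-1}\|\mu_{iy}'\|^2\leq\Im h(iy)\leq y^{-1}\|\mu_{iy}'\|\,\|\phi'\|.
\]
Hence $\|\mu_{iy}'\|\leq\|\phi'\|$ and
$\Im h(iy)\leq\|\phi'\|^2/y\leq 1/4$ by (\ref{phi}).
\end{proof}

{\it Proof of Theorem \ref{main}.} Let
$N(k)=\sqrt\varepsilon\,\|\mu_k\|$, which is positive because
$\mu_k(0)=a$. Since $\sqrt\varepsilon\,\|\phi\|=1$, Lemma \ref{energy}
and the triangle inequality give $(N-1)^2\leq\Im h$ on $\Omega$.
Consequently,
\begin{equation}
N(iy)\geq 1/2,\qquad
\ln N^2\leq 2(N-1)\leq 1+(N-1)^2\leq 1+\Im h. \label{twosided}
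\end{equation}
The function $\ln\|\mu_k\|=\sup_{\|f\|=1}\ln|(\mu_k,f)|$ is a
continuous supremum of subharmonic functions. Thus
\[
s=\ln N^2-1-\Im h
\]
is subharmonic in the upper half-plane and continuous on $\Omega$. By
(\ref{twosided}) and Lemma \ref{energy},
\[
s\leq\ln^-N^2\leq 0,\qquad s(iy)\geq-\ln 4-5/4>-3.
\]
Map the half-plane onto the unit disc so that $iy$ goes to the center.
Apply the mean value inequality on concentric circles, and let their
radius tend to $1$. Fatou's lemma applies because $s\leq 0$, and we
get
\[
-3\pi<\pi s(iy)\leq\int_{\mathbb{R}}\frac{y\,s(k)}{k^2+y^2}\,dk
\leq\int_0^\infty\frac{y\,\ln^-N^2(k)}{k^2+y^2}\,dk.
\]

Here $y$ does not depend on $\varepsilon$. For $k>0$, (\ref{link})
shows that $N^2(k)=k^{-1}\eta\|\psi_{k^2+i\eta,\,k\xi}\|^2$ with
$\eta=k\varepsilon$. Letting $\varepsilon\to 0$ along a sequence and
using Fatou's lemma again, we obtain
\begin{equation}
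\int_0^\infty\frac{y}{k^2+y^2}\,
\ln^-\frac{w(k^2,k\xi)}{k}\,dk\geq-3\pi
\quad\text{for every }\xi\in\mathbb{R}. \label{parabola}
\end{equation}

The weight in (\ref{parabola}) is positive and continuous in
$(k,\xi)$. Integration in $\xi$ shows that $\ln^-w(k^2,k\xi)$ is
locally integrable on $\mathbb{R}^+\times\mathbb{R}$. The map
$(k,\xi)\mapsto(k^2,k\xi)$ is a diffeomorphism of this set onto
itself, so $\ln^-w(\lambda,t)$ is locally integrable there as well. By
Fubini's theorem, $\ln^-w(\cdot,t)\in L^1_{\rm loc}(\mathbb{R}^+)$ for
a.e. $t$. For these $t$, Lemma \ref{density} gives (\ref{entropy}).
Then $\sigma'(\lambda,t)>0$ for a.e. $\lambda>0$, and
$\mathbb{R}^+\subseteq\sigma_{ac}(L(t))$. $\Box$

\medskip
{\bf Remark.} Estimate (\ref{parabola}) holds on every parabola
$t=\xi\sqrt\lambda$. The exceptional set of coupling constants appears
only when Fubini's theorem takes us from these parabolas to the lines
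$t={\rm const}$. The argument does not decide whether this set can be
nonempty.

\section{Multiplicity of the absolutely continuous spectrum}

The point $iy$ does not depend on the vector $a$. We can therefore
treat several vectors at once, with a Gram determinant in place of
$N^2$.

\begin{theorem}\label{mult}
Let $V$ satisfy {\rm(\ref{l2})}. Then, generically, the a.c. spectrum
of $L(t)$ has infinite multiplicity at a.e. $\lambda>0$.
\end{theorem}
\begin{proof}
Take orthonormal vectors $a_1,\ldots,a_n\in\ell^2$, and mark the
objects built from $a_j$ with the index $j$. Consider the matrix
$G(k)=[\varepsilon(\mu^j_k,\mu^l_k)]_{j,l=1}^n$. It is positive
definite, since the values $\mu_k^j(0)=a_j$ are linearly independent.
The solution $\mu_k$ is linear in $a$, so the first inequality in
(\ref{twosided}), applied to all unit vectors in the span of the
$a_j$, gives $G(iy)\geq 1/4$.

We have
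$\det G=\varepsilon^n\|\mu_k^1\wedge\ldots\wedge\mu_k^n\|^2$, and the
exterior product is analytic in $k$. Hence
\[
s_n=\ln\det G-\sum_{j=1}^n(1+\Im h^j)
\]
is subharmonic. Hadamard's inequality and (\ref{twosided}) give
$s_n\leq\ln^-\det G$, and $s_n(iy)>-3n$. Define the Borel function
\[
w_n(\lambda,t)=\limsup_{\eta\downarrow 0}\,
\det\left[\eta(\psi^j_{\lambda+i\eta,t},
\psi^l_{\lambda+i\eta,t})\right].
\]
The proof of Theorem \ref{main} now yields (\ref{parabola}) with
$w_n/k^n$ in place of $w/k$ and $-3\pi n$ on the right. It follows as
before that, generically, $w_n(\lambda,t)>0$ for a.e. $\lambda>0$.

Let $E_t$ be the spectral resolution of $L(t)$ and
$\sigma_{jl}=(E_t(\cdot)F^j,F^l)$. Polarizing (\ref{poisson}), we find
that $w_n=\pi^n(\lambda^2+1)^n\det[\sigma'_{jl}]$ for a.e. $\lambda$.
In the direct integral that diagonalizes the a.c. part of $L(t)$, the
matrix $[\sigma'_{jl}(\lambda)]$ is the Gram matrix of $n$ vectors in
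the fiber over $\lambda$. So, generically, this fiber has dimension at
least $n$ for a.e. $\lambda>0$. It remains to take the union of the
exceptional sets over $n$.
\end{proof}

\end{document}
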